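# Order on the percolation cluster up to the Kosterlitz–Thouless point of the chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bray-Ali, Moore, Senthil and Vishwanath predicted that the diluted $O(2)$ rotor model stays ordered at the two-dimensional percolation threshold even when quantum fluctuations are strong enough to bring a clean chain to its Kosterlitz–Thouless (KT) transition. We prove this for the space-time lattice form of the model. The incipient infinite cluster, and every supercritical infinite cluster, is ordered throughout the KT phase of the chain, including its critical point. For the continuous-time Hamiltonian we obtain order throughout the open superfluid phase of the chain, assuming the Luttinger-liquid exponent of the clean chain. The proof uses no small parameter. It rests on the fact that the dangling ends of a critical cluster contain paths much longer than the distances between them.

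## I. Introduction

At its percolation threshold, a diluted lattice is held together by single bonds and contains arbitrarily long one-dimensional segments. Interacting bosons on such a segment have at best algebraic order. How much quantum fluctuation the whole cluster can tolerate is therefore a nonperturbative question.

On a graph $G$, the rotor Hamiltonian is
$$H=\frac U2\sum_x n_x^2-J\sum_{xy}\cos(\phi_x-\phi_y)-h\sum_x\cos\phi_x .\tag{1}$$
Its space-time lattice form is the XY model on $G\times\mathbb Z$, with weight $e^{-\mathcal H}$ and
$$\mathcal H=-\beta\sum_{ab}\cos(\theta_a-\theta_b)-h\sum_a\cos\theta_a .\tag{2}$$
Small $\beta$ means strong quantum fluctuations. In either model, the order parameter $m(x)$ is the mean cosine of the phase at $x$. We first take the infinite-volume limit with free boundaries, and then let $h\downarrow0$. In the resulting state, the correlation between any two sites $x,y$ is at least $m(x)m(y)$.

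We keep each bond of $\mathbb Z^2$ with probability $p$. For $p>1/2$, $G$ is the infinite cluster. At $p=1/2$, it is Kesten's incipient infinite cluster (IIC) [1].

Bray-Ali, Moore, Senthil and Vishwanath [2] argued that order survives at threshold up to, and somewhat past, the KT point of the clean chain. They replace each blob of the backbone by one rotor and project a renormalization-group flow onto two parameters. Neither step is rigorous. The scaling theory of Ref. [3] takes order on critical clusters as its starting point, and simulations find a multicritical point on the threshold line [4].

The closest rigorous results require a large coupling. Garban and Spencer [5], building on Refs. [6,7], proved order without reflection positivity. Dario and Garban [8] extended this to supercritical percolation clusters.

For the clean chain $G=\mathbb Z$, model (2) is the planar XY model. Let $g(a)$ be its zero-field two-point function in the free infinite-volume limit. Let $\beta_{KT}$ be the point at which its rate of exponential decay vanishes. We use the recent theorem [9] that
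$$g(n,0)=n^{-1/4+o(1)}\qquad\text{at }\beta=\beta_{KT}.\tag{3}$$

**Theorem 1.** *In model (2), let $\beta\ge\beta_{KT}$. Then almost surely $m(x)>0$ at every site of the IIC. The same holds on the infinite cluster for every $p>1/2$.*

**Theorem 2.** *Suppose that the clean chain (1), with couplings $U',J$ and $h=0$, has imaginary-time correlations $(|x|+|\tau|)^{-\eta+o(1)}$ for some $0<\eta<1/2$. Then the conclusion of Theorem 1 holds for the ground state of (1) whenever $U<U'$.*

Luttinger-liquid theory gives $\eta\le1/4$ throughout the superfluid phase of the chain [10]. With that input, Theorem 2 covers every $U/J<(U/J)_{KT}$.

Section II treats a chain in a finite space-time window. Section III shows that a certain arrangement of long paths forces order. Section IV finds this arrangement in the IIC. Section V treats $p>1/2$ and continuous time, and Section VI discusses the phase diagram. An appendix gives the local percolation construction.

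Throughout, $c,C$ are positive constants, distances in $\mathbb Z^2$ use the maximum norm, and integer parts are omitted.

## II. The clean chain in a finite window

This section shows that cutting the chain far from two points does not change the exponent of their correlation.

Write $S_a=e^{i\theta_a}=c_a+is_a$ and $g_{ab}=\langle\cos(\theta_a-\theta_b)\rangle$. A field, or a boundary frozen at angle zero, is a coupling to one extra "ghost" spin. Three inequalities hold on any finite ferromagnetic graph.

- **(I)** Cosine correlations are nonnegative, positively correlated, and increasing in all couplings [11].
- **(II)** If $A$ is a product of the $c_a$ and $B$ is a product of the $s_a$, then $\langle B\rangle\ge0$ and $\langle AB\rangle\le\langle A\rangle\langle B\rangle$ [12]. In particular, $\langle s_as_b\rangle$ decreases when fields are added.
- **(III)** Adding arbitrary phase shifts to the bonds cannot make $|\langle S_a\bar S_b\rangle|$ exceed its unshifted value [13].

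Without a field, $O(2)$ invariance and (II) give the Gaussian inequality [14] in the form
$$\langle S_1S_2\bar S_3\bar S_4\rangle=4\langle c_1c_3s_2s_4\rangle+4\langle c_1c_4s_2s_3\rangle\le g_{13}g_{24}+g_{14}g_{23}.\tag{4}$$
Fixing $\theta_b=0$ and using (I) and (II) gives $g_{ad}\ge g_{ab}g_{bd}$. Taking $d$ to be the ghost shows that $m>0$ at one site of a connected graph implies $m>0$ at all sites.

From now on assume
$$g(a)=|a|^{-\eta+o(1)},\qquad 0<\eta<1/2 .\tag{5}$$
At $\beta_{KT}$ this follows from (3), because $g(2|a|,0)\le g(a)\le g(|a|,0)$ [15]. By (I), it suffices to prove Theorem 1 at $\beta_{KT}$.

**Lemma 3.** *Fix $\delta>0$ and let $r$ be large. Let $a,b$ lie in a rectangle $\Lambda$, with $|a-b|\le r$, at distance at least $r^{1+\delta}$ from its boundary. With free boundary conditions, $g^\Lambda_{ab}\ge r^{-\eta-\delta}$.*

*Proof.* Let $\mu(R)$ be the magnetization at the center of the box $B(R)=[-R,R]^2$ when all outside spins are frozen. We first bound $\mu$ by Mermin's argument [16].

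Freeze the spins outside $B(2R)$. Take $f=1$ on $B(R)$ and $f=0$ outside $B(2R)$, with $|\nabla f|\le1/R$. Put $\partial=\sum_af_a\,\partial/\partial\theta_a$ and $A=\sum_{a\in B(R)}s_a$. Integration by parts gives
$$\langle A\,\partial\mathcal H\rangle=\sum_{a\in B(R)}\langle c_a\rangle\ge R^2\mu(3R),\qquad\langle(\partial\mathcal H)^2\rangle=\langle\partial^2\mathcal H\rangle\le C.$$
By (I) and (II), $\langle A^2\rangle\le\sum_{a,b\in B(R)}g(a-b)\le R^{4-\eta+o(1)}$. Cauchy–Schwarz now yields $\mu(R)^2\le R^{-\eta+o(1)}$.

Next freeze the spins outside $\Lambda$. Then
$$g(a-b)\le2\langle s_as_b\rangle+\langle\cos(\theta_a+\theta_b)\rangle\le g^\Lambda_{ab}+2\mu(r^{1+\delta})^2 .$$
The first step is (I). The second uses (II), and (4) with spins 3 and 4 both equal to the ghost. The last term is at most $r^{-\eta(1+\delta)+o(1)}$, while $g(a-b)\ge r^{-\eta-o(1)}$. ∎

## III. Order from long paths that lie close together

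All correlations must pass through the bottlenecks of the cluster, but they can do so at different times. A long path can carry a phase across a long time interval. We show that many such paths, joined by much shorter ones, produce order.

Fix $0<\kappa<1$ and put $T_k=2^k$. A *terminal of order $k$* consists of an edge $uv$ and two paths:

- a *leg*, extending $T_k^{1+\kappa}$ steps on each side of $v$;
- a *stub*, of $T_k^{1+\kappa}$ steps, starting at $u$.

A *relay* consists of at least $T_k^\kappa$ terminals of order $k$, for every large $k$, with two properties:

1. All legs and stubs are vertex-disjoint.
2. For any two terminals of orders $k$ and $k+1$, their vertices $u$ are joined by a *road*. This is a path of at most $T_k^{1-\kappa}$ steps that meets legs and stubs only at its two ends.

**Proposition 4.** *Under (5), $m>0$ on every connected graph that contains a relay.*

The proof adapts the path method of Refs. [5–7]. There, every bond carries small random phase shifts. Here we keep the true Gibbs measure inside large blocks and put random shifts only on the bonds between blocks.

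*Blocks and contacts.* Set $\alpha=\kappa(1-2\eta)/4$ and $\delta=\alpha/100$. Fix a large $k_0$ and a final order $K$. Keep one terminal of order $k_0$, and $M_k=T_k^\alpha$ terminals of each order $k_0<k\le K$. Each leg of order $k$, times the interval $[-T_k^{1+\kappa},T_k^{1+\kappa}]$, is a block.

For $k<K$, write $T=T_k$, $\ell=T^{1-\kappa}$ and $w=3\ell T^\delta$. Divide $[T,2T)$ into windows of length $w$. Assign them cyclically to the $P=M_kM_{k+1}$ pairs of terminals of orders $k$ and $k+1$, where $M_{k_0}=1$. Discard any incomplete cycle. Each pair receives $N\ge cT^{\kappa-\delta-2\alpha}$ windows. In each of these, the pair's road and two stubs form a chain, and this chain times the window is a block.

The blocks are disjoint rectangles. Call the central interval of length $\ell$ in a window its *core*. At each core time, keep the bonds $uv$ of both terminals. Also keep the field at the sites $v$ of order $K$ during $[T_K,2T_K)$. These bonds and field terms are the *contacts*. Delete all other couplings outside the blocks, which only lowers the magnetization.

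*Random phase shifts.* Sample the blocks independently from their free Gibbs measures. For each contact $ab$, observe
$$y_{ab}=\theta_b-\theta_a+\xi_{ab}.$$
The $\xi_{ab}$ are independent, with density proportional to the contact weight, $e^{\beta\cos\xi}$ or $e^{h\cos\xi}$. Let $\lambda_{ab}=\mathbb E e^{i\xi_{ab}}>0$.

By Bayes' rule, the spins given $y$ follow our reduced model with phase shifts on its contacts. Let $m_h$ be the magnetization at $o=(v,T_{k_0}/2)$, on the leg of order $k_0$. If a function $F(y)$ satisfies $\mathbb E[S_oF]=1$, then (III) gives
$$1\le m_h\,\mathbb E|F|\le m_h\,(\mathbb E|F|^2)^{1/2}.\tag{6}$$

*Choice of $F$.* A random route $\gamma$ from $o$ to the ghost is chosen as follows.

1. Pick one terminal of each order, uniformly and independently.
2. For each consecutive pair, pick one of its $N$ windows uniformly.
3. Pick two independent uniform times $t,t'$ in that window's core. The route passes from the first leg to the road at time $t$, and from the road to the next leg at time $t'$.
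4. Leave the last leg through a uniformly chosen field contact.

If the route enters block $B$ at $a_B$ and leaves at $b_B$, put
$$F_\gamma=\prod_{ab\in\gamma}\frac{e^{iy_{ab}}}{\lambda_{ab}}\ \prod_{B\in\gamma}\frac1{g^B_{a_Bb_B}} ,$$
with contacts oriented along the route. Independence gives $\mathbb E[S_oF_\gamma]=1$. Let $F$ be the average of $F_\gamma$ over routes.

*Second moment.* Consider two independent routes $\gamma,\tilde\gamma$. In $\mathbb E[F_\gamma\bar F_{\tilde\gamma}]$, a block or contact used by only one route contributes $1$. A shared contact contributes $\lambda^{-2}$. By (4), a shared block contributes at most
$$1+\frac{g^B_{a\tilde a}\,g^B_{b\tilde b}}{g^B_{ab}\,g^B_{\tilde a\tilde b}} .\tag{7}$$

The points $a,\tilde a$ differ only in time, as do $b,\tilde b$. For a time difference $\Delta$, the corresponding factor in the numerator is at most $CT^\delta(1+|\Delta|)^{-\eta}$. By Lemma 3, each factor in the denominator is at least $(2T)^{-\eta-\delta}$ on a leg and $\ell^{-\eta-\delta}$ on a road. Define
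$$\rho(\Delta)=T^{3\delta}\Big(\frac T{1+|\Delta|}\Big)^\eta,\qquad\rho'(\Delta)=T^{3\delta}\Big(\frac\ell{1+|\Delta|}\Big)^\eta .$$
For large $k_0$, a shared leg costs at most one factor $\rho$ at its entrance and one at its exit. A shared road block, including any shared contacts, costs at most one factor $\rho'$ at each end.

Condition on the terminals, and let $X_k=1$ if the routes share their terminal of order $k$, and $X_k=0$ otherwise. The steps $k\to k+1$ are then independent. We assign to each step the factors evaluated at its times $t,t'$. A step costs $1$ if $X_k=X_{k+1}=0$. Otherwise, let $j,\tilde j$ be the two window indices. There are two contributions.

- **Different windows.** Both time differences are at least $w|j-\tilde j|/2$. The index $j$ is uniform on $N$ values with spacing $P$. Since $2\eta<1$,
$$\mathbb E\big[|j-\tilde j|^{-2\eta};\,j\ne\tilde j\big]\le 2/N+C(NP)^{-2\eta}.$$
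As $T/w\le2NP$, this case contributes at most $CT^{6\delta}[1+(T/\ell)^{2\eta}/N]$.
- **The same window.** This has probability at most $1/N$. The two ends are independent, and $\mathbb E(1+|\Delta|)^{-2\eta}\le C\ell^{-2\eta}$. This case contributes at most $CT^{12\delta}(T/\ell)^{2\eta}/N$.

Our choice of $\alpha$ gives $(T/\ell)^{2\eta}/N\le CT^{\delta-2\alpha}$. The mean cost of a step is therefore at most $T^{13\delta}$.

The exit to the ghost costs on average at most $CT_K^{3\delta}+C(h)T_K^{3\delta+\eta-1}$. This is below $T_K^{13\delta}$ once $K$ is large, depending on $h$. The terminal of order $k_0$ contributes a constant. The $X_k$ are independent with mean $1/M_k$, so
$$\mathbb E|F|^2\le C\prod_{k>k_0}\big(1+T_k^{26\delta-\alpha}\big)<\infty .$$
This bound does not depend on $h$. Equation (6) proves the proposition. ∎

## IV. Long paths on the critical cluster

We now show that the IIC contains a relay. Legs will follow the boundaries of open regions, while roads will mostly be shortest paths. These two kinds of path have different length exponents.

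Let $\mathbb P$ be critical percolation, $\nu$ the IIC measure, and $\mathcal C$ the IIC. Write $\pi_j(l,n)$ for the probability of $j$ disjoint arms across $B(n)\setminus B(l)$, and $\pi_j(n)$ when $l$ is of order one. For $j=1$ the arm is open. For $j\ge3$ both open and closed dual arms are present. Put $L(n)=n^2\pi_3(n)$. We use the following known facts.

- **(a)** The RSW, FKG and BK inequalities, arm separation, and quasi-multiplicativity hold [17]. In particular, $c\,l/n\le\pi_1(l,n)\le C(l/n)^c$.
- **(b)** For $j\ge3$, changing the color sequence changes $\pi_j$ by a bounded factor [18]. Also $\pi_5(l,n)\asymp(l/n)^2$ [19].
- **(c)** One has $c\,n/l\le L(n)/L(l)\le(n/l)^2$. With probability at least $c$, the box $B(n)$ has a self-avoiding open crossing of at least $cL(n)$ steps [20].
- **(d)** For some $\delta_0\in(0,1)$, the chemical distance from $0$ to $\partial B(n)$, given that they are connected, has mean at most $Cn^{-\delta_0}L(n)$ [21].
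- **(e)** The measure $\nu$ is the limit of $\mathbb P(\cdot\mid0\leftrightarrow\partial B(R))$, and $\mathbb E_\nu|\mathcal C\cap B(n)|^2\le C(n^2\pi_1(n))^2$ [1].

By quasi-multiplicativity, every event $E$ determined in $B(n)$ satisfies
$$\nu(E)\le C\,\mathbb P(E\mid0\leftrightarrow\partial B(n)).\tag{8}$$

The following local statement is proved in the appendix.

**Lemma 5.** *Let $r$ be large and $R\ge100r$. With probability at least $c(r/R)^{C_0}/\log^2r$, the box $B(4R)$ contains a* pocket, *consisting of:*

1. *a dual circuit $D\subset B(R)$ crossing exactly one open edge $e$, whose outer end is connected to $\partial B(4R)$;*
2. *inside $D$, an open edge $uv$ with a disjoint leg and stub, each extending at least $cL(R)$ steps from $v$ or $u$;*
3. *an open path of at most $CL(r)$ steps from $u$ to $e$, meeting the leg and stub only at $u$;*
4. *at least $cR^2\pi_1(R)$ sites inside $D$ that are connected to $u$.*

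**Proposition 6.** *Almost surely, the IIC contains a relay.*

*Proof.* Put $b=\delta_0/20$ and $a=b/(4C_0+4)$. For large $r$, set
$$R=r^{1+a},\qquad n_1=r^{1+2b},\qquad n_2=r^{1+3b}.$$
Each of the next three steps fails with $\nu$-probability at most $Cr^{-c}$.

*Step 1: there are many pockets.* For $x\in10R\,\mathbb Z^2$, let $O_x$ be the outermost open circuit in $B(x,4R)\setminus B(x,2R)$, if one exists.

For $n\ge r^{1+b}$, consider the following increasing event in $B(4n)\setminus B(n/2)$. An open circuit surrounds the origin, and it is connected to $O_x$ for at least $cn/R$ points with $n\le|x|\le2n$. This event has probability at least $c$. Indeed, by (a), the number of such $x$ has mean of order $(n/R)^2\pi_1(R,n)\ge cn/R$, and its second moment is at most a constant times the squared mean.

There are $c\log r$ disjoint annuli of this form in $B(n_1)$. By FKG, conditioning on $0\leftrightarrow\partial B(R')$ only makes it more likely that one of the events occurs. Thus, except with probability $Cr^{-c}$, at least $cr^{b-a}$ circuits $O_x$ not surrounding the origin are connected to it within $B(n_1)$.

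Condition on the circuits $O_x$ in $B(n_1)$ that do not surround the origin, and on all edges not inside them. This determines the connections from the origin to the circuits and to infinity. Their interiors are therefore independent critical percolations, also under $\nu$. By Lemma 5, each interior contains a pocket connected to $O_x$ with probability at least $cr^{-C_0a}/\log^2r$. A binomial tail bound gives at least $r^{b/2}$ pockets in disjoint boxes.

*Step 2: each pocket has a short way out.* Call a site $z$ *bad* if its chemical distance to $\partial B(z,n_2)$ is finite and exceeds $L(r)$. By (c), (d) and (8),
$$\nu(0\text{ is bad})\le Cr^{6b-\delta_0}\le Cr^{-10b}.$$
Let $Z$ count the bad sites connected to $0$ within $B(n_1)$. In the limit defining $\nu$, translate each such site to the origin. Using (e) and Cauchy–Schwarz,
$$\mathbb E_\nu Z\le C\,\mathbb E_\nu\big[|\mathcal C\cap B(n_1)|;\,0\text{ is bad}\big]\le Cn_1^2\pi_1(n_1)r^{-5b}\le CR^2\pi_1(R)\,r^{-b}.$$
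By Markov's inequality and item 4 of Lemma 5, every pocket from Step 1 contains a site that is connected to $u$ and is not bad. We may also assume that $0$ is not bad.

*Step 3: these ways out meet.* Suppose no edge outside $B(n_1)$ is pivotal for $0\leftrightarrow\partial B(n_2/2)$. By Menger's theorem, that connection then occurs disjointly from a crossing of $B(n_2/2)\setminus B(n_1)$. By BK and (8), this has probability at most $C\pi_1(n_1,n_2/2)\le Cr^{-c}$.

So let $e_*$ be such a pivotal edge. The short path from the origin passes through $e_*$. The short path from each pocket passes through the pocket's edge $e$ and also through $e_*$, because its starting site is connected to $0$ within $B(n_1)$. Every such $e$ is therefore within chemical distance $2L(r)+2$ of the origin.

*Step 4: assembling the relay.* Put $\kappa=a/10$. Let $r_k$ be the least $r$ with $L(r)\ge T_k^{1-2\kappa}$. By (c), $L(r_k)\le4T_k^{1-2\kappa}$ and $r_k\ge T_k^{1/2-\kappa}$. By Borel–Cantelli, Steps 1–3 succeed at $r=r_k$ for all large $k$. The legs and stubs are long enough, since
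$$cL(r_k^{1+a})\ge c\,r_k^a\,T_k^{1-2\kappa}\ge T_k^{1+\kappa}.$$

Choose $T_k^\kappa$ pockets of order $k$, in increasing order of $k$, with all their boxes disjoint. This is possible because each earlier box meets at most four boxes of the current order, and $r_k^{b/2}\gg T_k^\kappa$.

Join two chosen pockets by their paths from $u$ to $e$ and by a shortest path between the outer ends of their edges $e$. This shortest path cannot enter a chosen pocket, since it would have to use that pocket's edge $e$ twice. For consecutive orders, the total length is at most $CT_k^{1-2\kappa}\le T_k^{1-\kappa}$. These paths are the roads. ∎

## V. Supercritical clusters and continuous time

*Completion of Theorem 1.* It remains to find a relay for $p>1/2$. An $n\times l$ rectangle is then crossed the long way with probability at least $1-ne^{-cl}$ [22].

Take $\kappa=1/10$ and $l_k=T_k^\kappa$. Divide the upper half-plane into consecutive horizontal bands, with band $k$ made of $l_k^2$ strips of height $l_k$. Call a strip successful if it contains both of the following:

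- a terminal of order $k$ in $\{x_1\ge0\}$, with $uv$ on the vertical axis;
- an open path from $u$ to the line $x_1=-2l_k$, lying in $\{-2l_k\le x_1<0\}$ apart from $u$.

A strip succeeds with probability at least $c(p)>0$. To see this, open a fixed finite pattern around $uv$. Extend its four ends through disjoint cones, using rectangles of geometrically increasing size, and then along horizontal corridors. FKG and the crossing estimate bound the probability below, uniformly in $k$.

Different strips are independent. By Borel–Cantelli, for all large $k$, band $k$ has at least $T_k^\kappa$ successful strips. Likewise, the column $-2l_k\le x_1\le-l_k$ has an open vertical crossing of bands $k$ and $k+1$. This crossing meets the leftward paths of both bands. It gives roads inside a region of area $Cl_k^4\le T_k^{1-\kappa}$, so the infinite cluster contains a relay. Propositions 4 and 6 now give Theorem 1. ∎

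*Proof of Theorem 2.* The ground state of (1) is a limit of XY models with time step $\epsilon$, temporal coupling $1/(U\epsilon)$, spatial coupling $J\epsilon$ and field $h\epsilon$. Inequalities (I)–(III) hold at every $\epsilon$. Lemma 3 carries over with time sums replaced by integrals, because
$$\langle(\partial\mathcal H)^2\rangle\le\int d\tau\sum_x\big[(\partial_\tau f)^2/U'+J(\nabla f)^2\big]\le C .$$

Only the contacts need to change, since a single bond $J\epsilon$ has $\lambda\to0$. Write $1/U=1/U'+1/U''$. Each world line is then two world lines, with charging energies $U'$ and $U''$, joined by infinite couplings. By (I), we may remove any of these couplings. Build the blocks from the first copies.

For a contact on $uv$ at integer time $t$, keep the second copies of $u$ and $v$ on $[t,t+1)$. Attach them to the first copies only at time $t$, and assign the bond $uv$ to them. Integrating them out gives the contact weight
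$$W(\theta)=\mathbb E\exp\Big[J\int_0^1\cos(\theta+B_\tau)\,d\tau\Big],$$
where $B_\tau$ is Brownian motion with variance $2U''\tau$.

This weight is even, and expanding the exponential shows that its first Fourier coefficient is positive. Shifting $\theta$ shifts the phases of the underlying bonds, so (III) applies. Field contacts are built in the same way. Taking the noise density proportional to $W$, the proof of Proposition 4 is unchanged. ∎

## VI. Conclusion

The ordered phase of the diluted model (2) contains the whole region $p\ge1/2$, $\beta\ge\beta_{KT}$, with $p=1/2$ understood as the IIC. For $p<1/2$, all clusters are finite and $m=0$. The phase boundary therefore has a vertical segment at the percolation threshold, reaching at least to the KT point of the chain, as predicted in Ref. [2].

The mechanism differs from the one proposed there. We never assume that a blob is internally ordered. Each block is only algebraically ordered, and the long paths that stabilize the phase lie in dangling ends, off the backbone.

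Three limitations remain. Theorem 1 relies on the preprint result (3), and Theorem 2 assumes the corresponding exponent for the continuous-time chain. We have not proved the further prediction of Ref. [2] that order extends strictly past the KT point, because our blocks are arbitrarily long clean chains. Finally, the correlation inequalities restrict the proof to $O(2)$ symmetry.

## Appendix: Construction of a pocket

We prove Lemma 5. Let $u$ range over the sites of $B((-r/2,0),r/10)$, and put $v=u-(0,1)$. Let $e$ range over the horizontal edges of $B((r/2,0),r/10)$. Define $A(u,e)$ to be the following event.

- The edge $uv$ is open. There are open paths $\alpha_1,\alpha_2$ from $u$ and $\alpha_3,\alpha_4$ from $v$, disjoint apart from these starting points.
- The path $\alpha_1$ runs within $B(r)$ to the left end of $e$. Each of the other three leaves $B(R/4)$ and has at least $cL(R)$ steps.
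- A closed dual path $\gamma^*$ runs within $B(r)$ from the face to the right of $uv$ to an end of the dual edge $e^*$.
- Items 1 and 4 of Lemma 5 hold, with $D$ surrounding all four open paths.

The leg is $\alpha_3\cup\alpha_4$ and the stub is $\alpha_2$. Put $q=r^{-2}\pi_4(r)\pi_6(2r,R/4)$.

*Probability of $A(u,e)$.* The event forces five arms at $u$ and four arms at $e$, each to distance $r/10$. It also forces six arms across $B(R/4)\setminus B(2r)$. These regions are disjoint, so $\mathbb P(A)\le Cq$.

For the lower bound, start from the three arm events with well-separated ends, in these counterclockwise orders:

- at $u$: $\alpha_1,\alpha_2,\alpha_3,\alpha_4$, then one closed arm;
- at $e$: open to the right, closed upward, open to the left, closed downward;
- in the annulus: open to the right, closed, three open, closed.

By (a), (b) and a modification of boundedly many edges near $u$ and $e$, their joint probability is at least $cq$.

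Make the following joins in disjoint corridors of width of order $r$. Join $\alpha_1$ to the left arm of $e$, and the closed arm at $u$ to the lower arm of $e$, both within $B(r)$. Join $\alpha_2,\alpha_3,\alpha_4$ to the three consecutive open arms of the annulus. Join the right, upper and lower arms of $e$ to the remaining arms.

At scale $R$, lead $\alpha_2,\alpha_3,\alpha_4$ into three disjoint boxes. In each box, require a long crossing as in (c), connected to the arm. Follow the arm until it first meets that crossing, and then follow the crossing's longer half. In one box, also require $cR^2\pi_1(R)$ sites connected to the arm. This is an increasing event of probability at least $c$, by the usual second-moment bound [1].

Finally, join the two closed arms around the three boxes to form $D$, and extend the right arm to $\partial B(4R)$. We have added boundedly many monotone events, each of probability at least $c$, with the open and closed ones in disjoint regions. Generalized FKG [17] gives $\mathbb P(A)\ge cq$.

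*The short path.* Close up $\alpha_1$ and $\gamma^*$ into a Jordan curve in $B(r)$. The leg, and the stub apart from $u$, lie outside this curve. Among open paths from $u$ to $e$ on or inside the curve, take the one closest to $\gamma^*$.

By duality, each edge $f$ of this path has a closed dual connection to $\gamma^*$. Hence $f$ has two open arms and one closed arm to distance $d_f/4$, where $d_f$ is its distance from $\{u,e\}$.

Let $Y$ count all edges of $B(r)$ with this three-arm property. Remove the annulus containing $B(f,d_f/4)$ from the arm event at the nearer of $u$ and $e$. Independence and quasi-multiplicativity give
$$\mathbb E[Y;A]\le Cq\sum_f\pi_3(d_f)\le Cq\,L(r),$$
where the last step uses (c). For a large constant $C_1$, the event $A'=A\cap\{Y\le C_1L(r)\}$ therefore has probability at least $cq$. On $A'$ there is a pocket.

*Summing over positions.* Let $V$ count the pairs $(u,e)$ for which $A'$ occurs. Then
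$$\mathbb EV\ge c\,r^2\pi_4(r)\,\pi_6(2r,R/4).$$
Take two pairs, and put $d=1+|u-u'|$ and $d'=1+|e-e'|$. Separating the arm events near the four points gives
$$\mathbb P\big(A(u,e)\cap A(u',e')\big)\le Cq\,d^{-2}\pi_4(d').$$
Since $\pi_4(d',r)\ge c\,\pi_5(d',r)$, we have $\pi_4(d')\le C(r/d')^2\pi_4(r)$. Summation yields
$$\mathbb EV^2\le C\log^2r\,\big(r^2\pi_4(r)\big)^2\,\pi_6(2r,R/4).$$
Thus $\mathbb P(V>0)\ge c\,\pi_6(2r,R/4)/\log^2r$. By RSW, $\pi_6(2r,R/4)\ge c(r/R)^{C_0}$, which proves the lemma. ∎

## References

1. H. Kesten, Probab. Theory Relat. Fields **73**, 369 (1986).
2. N. Bray-Ali, J. E. Moore, T. Senthil and A. Vishwanath, arXiv:cond-mat/0507587.
3. T. Vojta and J. Schmalian, Phys. Rev. Lett. **95**, 237206 (2005).
4. M. Puschmann and T. Vojta, arXiv:1608.06862.
5. C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).
6. E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018).
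7. I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998).
8. P. Dario and C. Garban, arXiv:2311.16546.
9. OpenAI, *The critical correlation exponent of the planar XY model*, preprint (September 2026), github.com/openai/math.
10. T. Giamarchi, *Quantum Physics in One Dimension* (Oxford, 2004).
11. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
12. J. L. Monroe, J. Math. Phys. **16**, 1809 (1975); F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).
13. A. Messager, S. Miracle-Solé and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).
14. J. Bricmont, J. Stat. Phys. **17**, 289 (1977).
15. A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).
16. N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).
17. H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).
18. L. Reeves and P. Sosoe, arXiv:2009.07029.
19. H. Kesten, V. Sidoravicius and Y. Zhang, Electron. J. Probab. **3**, no. 10 (1998).
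20. G. J. Morrow and Y. Zhang, Ann. Appl. Probab. **15**, 1832 (2005); M. Damron, J. Hanson and P. Sosoe, arXiv:1506.03461.
21. P. Sosoe and L. Reeves, arXiv:2001.07872, Theorem 1.1, extending M. Damron, J. Hanson and P. Sosoe, Commun. Pure Appl. Math. **74**, 679 (2021).
22. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
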